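\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{CorollaryA1}{Corollary A.1}
\newtheorem*{CorollaryA2}{Corollary A.2}
\newtheorem*{CorollaryB1}{Corollary B.1}
\newtheorem*{CorollaryB2}{Corollary B.2}
\numberwithin{equation}{section}
\def\M{\mathcal M}
\def\CE{\mathcal E}
\def\TT{\mathbb T}
\def\VV{\mathbb V}
\def\e{\epsilon}
\def\hB{h_{\mathrm B}}
\def\huB{h^u_{\mathrm B}}
\def\Leb{\operatorname{Leb}}

\title[Unstable entropy of saturated sets]{Unstable entropy of saturated sets and center Lyapunov exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tian and Wu asked whether the Bowen unstable topological entropy of a saturated set $G_K$ equals the infimum of the unstable metric entropy over $K$. We prove this for $C^1$ partially hyperbolic diffeomorphisms with the $g$-almost product property, provided that the measures in $K$ have nonpositive center exponents. As applications we compute the unstable entropy of level sets and of the completely irregular set. We then show that the answer is negative for some real-analytic Anosov diffeomorphisms with arbitrarily weak center expansion. For almost every map in a family of Anosov skew products we determine the unstable entropy of all saturated sets.
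\end{abstract}

\maketitle

\section{Introduction}

Multifractal analysis measures the size of sets of points with prescribed statistics. The basic examples are the saturated sets $G_K$, which consist of the points whose empirical measures accumulate exactly on a given set $K$ of invariant measures. Bowen \cite{Bo} introduced an entropy $\hB$ for noncompact sets and computed it when $K$ is one ergodic measure. Sigmund \cite{Sig} constructed points of $G_K$ using specification. Pfister and Sullivan \cite{PS07} proved that $\hB(f,G_K)=\inf_{\mu\in K}h_\mu(f)$ under the $g$-almost product and uniform separation properties.

For partially hyperbolic systems one can ask how much of this complexity is seen inside one unstable leaf. Following Ledrappier and Young \cite{LY}, Hu, Hua and Wu \cite{HHW} studied the unstable metric entropy $h^u_\mu(f)$ and proved a variational principle for it. Ponce \cite{Pon} and Tian and Wu \cite{TW} defined unstable entropies of arbitrary subsets. For their entropy $\huB$, Tian and Wu proved
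\begin{equation}\label{e:TW}
\huB(f,G_K)\le \inf_{\mu\in K}h^u_\mu(f),
\end{equation}
with equality when $K$ is one ergodic measure. They asked whether equality always holds \cite[Question 1.1]{TW}. Under the $g$-almost product property they obtained $\hB(f,G_K)\ge\inf_{\mu\in K}h^u_\mu(f)$ \cite[Theorem D]{TW}. This bounds the entropy of the whole set $G_K$, but not of its intersection with any leaf.

The difficulty is that glued orbits lie on many different leaves. Restricting them to one leaf loses some of them. Even a subexponential loss may remove all the early branching, and with it all the Bowen entropy. In this paper we overcome this difficulty when the center does not expand, and we show that equality in \eqref{e:TW} can fail when it does.

\subsection{Results}
Let $f$ be a $C^1$ partially hyperbolic diffeomorphism (PHD) of a closed connected Riemannian manifold $M$, with splitting $TM=E^s\oplus E^c\oplus E^u$, in the sense of \cite{TW}. Write $\M(M)$ for the Borel probability measures and $\M_f(M)$ for the invariant ones. Let $V_f(x)$ be the set of limit points of $\CE_n(x)=\frac1n\sum_{i<n}\delta_{f^ix}$, and put
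\[
G_K=\{x:V_f(x)=K\},\qquad G_\mu=G_{\{\mu\}},\qquad {}^KG=\{x:V_f(x)\cap K\neq\emptyset\}.
\]
If $W^u(x,\delta)$ denotes the ball of radius $\delta$ in the unstable leaf of $x$, then
\[
\huB(f,Z)=\lim_{\delta\to0}\sup_{x\in M}\hB\big(f,Z\cap\overline{W^u(x,\delta)}\big).
\]
For $\mu\in\M_f(M)$ let
\[
\lambda^c(\mu)=\lim_{n\to\infty}\frac1n\int\log\|Df^n|_{E^s\oplus E^c}\|\,d\mu .
\]
By domination, this is the integral of the largest center Lyapunov exponent.

\begin{TheoremA}
Let $f$ be a $C^1$-PHD with the $g$-almost product property. Let $K\subset\M_f(M)$ be nonempty, compact and connected, and suppose that $\lambda^c(\mu)\le0$ for all $\mu\in K$. Then
\[
\huB(f,G_K)=\inf_{\mu\in K}h^u_\mu(f)=\inf_{\mu\in K}h_\mu(f)=\hB(f,G_K).
\]
\end{TheoremA}

Zero exponents are allowed. We assume nothing about measures outside $K$, the dimension or integrability of $E^c$, or minimality of the unstable foliation. Some gluing hypothesis is necessary. Indeed, for the product of a hyperbolic toral automorphism with the identity of the circle, $\mu=\Leb\times\frac12(\delta_0+\delta_{1/2})$ has positive unstable entropy and no generic points.

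For a continuous function $\phi$, let $R_\phi(a)$ be the set of points whose Birkhoff averages converge to $a$. Let $CI$ be the completely irregular set: the points whose Birkhoff averages diverge for every continuous function whose averages diverge somewhere. In the next two statements, $f$ is a $C^1$-PHD with the $g$-almost product property and $\lambda^c\le0$ on $\M_f(M)$.

\begin{CorollaryA1}
If $R_\phi(a)\neq\emptyset$, then
\[
\huB(f,R_\phi(a))=\sup\Big\{h^u_\mu(f):\mu\in\M_f(M),\ \int\phi\,d\mu=a\Big\}.
\]
\end{CorollaryA1}

\begin{CorollaryA2}
$\huB(f,CI)=\huB(f,M)$.
\end{CorollaryA2}

Our second aim is to find what happens when the center expands. Let $A\in SL(2,\mathbb Z)$ have an eigenvalue $\alpha>1$. Let $B\in GL(l,\mathbb Z)$ be hyperbolic, with spectral radius less than $\alpha$ and expanding subspace $\VV$. For a $C^1$ map $\varphi:\TT^2\to\VV$ define
\[
f_\varphi(x,y)=(Ax,\,By+\varphi(x)),\qquad (x,y)\in\TT^2\times\TT^l .
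\]
This is an Anosov diffeomorphism conjugate to $A\times B$, so it has specification. It is also a PHD with $\dim E^u=1$ and $E^c=\VV$. The sum of its center exponents is
\[
\chi=\log|\det B|_{\VV}|>0 .
\]
Fix a $C^1$ map $\varphi_0$, a basis $(e_k)$ of the $\VV$-valued trigonometric polynomials, and any numbers $a_k>0$ with $\sum a_k\|e_k\|_{C^1}<\infty$. \emph{Almost every $\varphi$} refers to the random map
\[
\varphi=\varphi_0+\sum_k a_k\xi_ke_k,
\]
where the $\xi_k$ are independent and uniform on $[-1,1]$. If $\varphi_0$ is real-analytic and $a_k$ decays fast enough, then $\varphi$ is real-analytic. We write $t^+=\max\{t,0\}$.

\begin{TheoremB}
For almost every $\varphi$, the following hold for $f=f_\varphi$.
\begin{enumerate}
\item For every nonempty compact $K\subset\M_f(M)$,
\[
\huB(f,{}^KG)=\sup_{\mu\in K}\,(h_\mu(f)-\chi)^+ .
\]
\item For every nonempty compact connected $K\subset\M_f(M)$,
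\[
\huB(f,G_K)=\inf_{\mu\in K}\,(h_\mu(f)-\chi)^+ .
\]
\end{enumerate}
\end{TheoremB}

The function $(h_\mu(f)-\chi)^+$ is not affine, whereas $h^u_\mu(f)$ is. This is why equality fails in \eqref{e:TW}.

\begin{CorollaryB1}
Let $f$ be as in Theorem B, and let $\mu=\int\nu\,d\tau(\nu)$ be an ergodic decomposition. Then
\[
\huB(f,G_\mu)=\Big(\int(h_\nu(f)-\chi)\,d\tau\Big)^+,\qquad h^u_\mu(f)=\int(h_\nu(f)-\chi)^+\,d\tau .
\]
So $\huB(f,G_\mu)<h^u_\mu(f)$ if and only if $h_\nu(f)-\chi$ takes each sign on a set of positive $\tau$-measure.
\end{CorollaryB1}

For instance, the inequality is strict for every proper convex combination of Lebesgue measure and a periodic measure. Taking $l=2$ gives counterexamples on $\TT^4$ with one-dimensional center. The next corollary shows that the bound $0$ in Theorem A cannot be replaced by any positive number.

\begin{CorollaryB2}
For every $\e>0$ there is a real-analytic Anosov PHD $f$ with specification and $0<\lambda^c<\e$ on $\M_f(M)$, and a measure $\mu\in\M_f(M)$, such that
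\[
\huB(f,G_\mu)=0,\qquad h^u_\mu(f)=\tfrac12\log\tfrac{3+\sqrt5}{2}.
\]
For this map the formula in Corollary A.1 fails. Moreover, some invariant measure with positive unstable entropy has a neighborhood in which all ergodic measures have zero unstable entropy.
\end{CorollaryB2}

The last assertion disproves the unstable version of entropy density, which was left open in \cite[Section 5]{TW}.

Our orbit blocks come from \cite{PS05,PS07}. The new step is a gluing pattern that restarts so often that restriction to one leaf cannot spoil every restart. A good restart is found by an extremal argument in the spirit of Pliss's lemma and of Furstenberg's microsets \cite{Fu}.

The upper bound in Theorem B uses randomly perturbed tuples of points, an idea from Tsujii's work on generic transversality \cite{Ts}. Bounds for all level sets of prevalent H\"older and Weierstrass functions with exponent below $1/2$ were obtained in \cite{ABK,BKM}. For ergodic measures, Corollary B.1 is analogous to the dimension formulas of Jordan and Rapaport \cite{JR} for self-similar systems and of Li, Pan, Tong and Xu \cite{LPTX} for Bernoulli measures on non-integrable horseshoes. These works do not treat generic points of non-ergodic measures.

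\subsection{Questions}
Theorem B does not hold for every $\varphi$. For $\varphi=0$, the ergodic measure $\mu=\Leb\times\delta_0$ satisfies $\huB(f,G_\mu)=h_\mu(f)=\log\alpha$. We have not proved a formula, or a lower bound, valid for all systems with expanding center.

\begin{question}
Let $f$ be a PHD with the $g$-almost product property, and let $\chi(\mu)$ be the integrated sum of the positive center exponents. Is $\huB(f,G_K)\ge\inf_{\mu\in K}(h_\mu(f)-\chi(\mu))$? Does the formula in Theorem B hold for hyperbolic automorphisms of $\TT^3$ with expanding center?
\end{question}

Section 2 recalls the results we use and constructs orbit blocks. Section 3 gives a criterion for a lower bound on a single leaf. We apply it in Section 4 to prove Theorem A and in Section 5 to prove Theorem B.

\section{Unstable entropies and orbit blocks}

\subsection{Known results}
We set $\hB(f,\emptyset)=0$. Fix a metric $\rho\le1$ on $\M(M)$ that comes from a norm and induces the weak$^*$ topology. For $F\subset\M(M)$ put $M_{n,F}=\{x:\CE_n(x)\in F\}$. Let
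\[
B_n(x,r)=\{y:d(f^ix,f^iy)<r\text{ for }0\le i<n\}.
\]

Let $g:\mathbb N\to\mathbb N$ satisfy $g(n)/n\to0$. Let $B_n(g;x,r)$ be the set of $y$ such that $d(f^ix,f^iy)>r$ for at most $g(n)$ of the times $0\le i<n$; we call these times \emph{mistakes}. The \emph{$g$-almost product property} \cite{PS07} provides a function $m(r)$ such that
\[
\bigcap_{i=1}^kf^{-(n_1+\dots+n_{i-1})}B_{n_i}(g;x_i,r_i)\ne\emptyset
\]
for all $k$, $x_i$, $r_i>0$ and $n_i\ge m(r_i)$. Specification implies this property. We use the following facts.

\begin{itemize}
\item[(P1)] The function $\mu\mapsto h^u_\mu(f)$ is at most $h_\mu(f)$, is affine, and is the integral of its values on the ergodic components. Its supremum is $\huB(f,M)$. See \cite{HHW} and \cite[Section 2 and Corollary A.2]{TW}.
\item[(P2)] Inequality \eqref{e:TW} holds, with equality when $K$ is one ergodic measure. The inequality $\le$ in Corollary A.1 holds for every $C^1$-PHD. See \cite[Corollaries C.1--C.3]{TW}.
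\item[(P3)] One has $\hB(f,G_K)\le\inf_{\mu\in K}h_\mu(f)$. If $r>0$ and $h>h_\mu(f)$, then $\mu$ has a neighborhood $F$ such that, for large $n$, the set $M_{n,F}$ is covered by at most $e^{nh}$ balls $B_n(x,r)$. See \cite[Sections 3 and 4]{PS07}.
\item[(P4)] Suppose that $f$ has the $g$-almost product property, $0\le s<h_\mu(f)$, and $F$ is a neighborhood of $\mu$. Then there are $\sigma,R>0$ such that, for large $m$, the set $M_{m,F}$ contains $\lceil e^{ms}\rceil$ points, any two of whose orbits are more than $R$ apart at $\sigma m$ or more of the times $0\le i<m$. This combines entropy density with the separation estimate for ergodic measures \cite[Theorem 2.1 and Proposition 2.1]{PS05}.
\end{itemize}

\subsection{Orbit blocks}
Let $d^u$ be the distance along unstable leaves. Fix a small $\delta>0$ such that $d^u\le2d$ for all pairs of points with $d^u\le2\delta\max\|Df\|$. A \emph{disc} is a set $\overline{W^u(x,\delta)}$. By induction on $n$, if $y,y'$ lie in one disc, then
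\begin{equation}\label{e:disc}
\max_{0\le i\le n}d(f^iy,f^iy')\le\delta/2\quad\Longrightarrow\quad d^u(f^ny,f^ny')\le\delta .
\end{equation}

A \emph{block} is a pair $(Y,m)$ with $Y\subset M$ and $m\ge1$. Let $U_m(Y)$ be the least integer $U$ such that, for every disc $D$, the set $f^m(D\cap Y)$ is covered by $U$ discs.

Given blocks $(Y_j,m_j)$, we assign the duration $m_j$ to the letter $j$. For a word $w=j_0\cdots j_{\ell-1}$ put
\[
t_i=m_{j_0}+\dots+m_{j_{i-1}},\qquad |w|=t_\ell,\qquad Y(w)=\bigcap_{i<\ell}f^{-t_i}Y_{j_i}.
\]
For a sequence of numbers $(s_j)$ write $s(w)=\sum_{i<\ell}m_{j_i}s_{j_i}$, and similarly for other sequences.

\begin{lemma}\label{l:blocks}
Let $f$ have the $g$-almost product property. For $j\ge1$ let $\mu_j\in\M_f(M)$, $0\le s_j<h_{\mu_j}(f)$, $\eta_j>0$, and let $F_j$ be a neighborhood of $\mu_j$. There are blocks $(Y_j,m_j)$, with each $m_j$ as large as we wish, such that:
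\begin{enumerate}
\item $Y_j\subset M_{m_j,F_j}$.
\item $U_{m_j}(Y_j)\le e^{m_j(s_j+\eta_j)}$.
\item For each $k$ there is $r_k>0$ with the following property. For every word $w$ in the letters $1,\dots,k$, there is a $(|w|,3r_k)$-separated set $E$ with $\#E\ge e^{s(w)}$ and $B_{|w|}(y,r_k)\subset Y(w)$ for all $y\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply (P4) to a ball around $\mu_j$ whose double lies in $F_j$. This gives $\sigma_j,R_j$ and sets $\Gamma_j$ of $\lceil e^{m_js_j}\rceil$ points. For $\e_j\le\min\{R_j/5,\delta/8\}$ put
\[
Y_j=\bigcup_{x\in\Gamma_j}B_{m_j}(g;x,2\e_j).
\]
If $\e_j$ is small and then $m_j$ is large, we have (1), $m_j\ge m(\e_j)$ and $2g(m_j)<\sigma_jm_j$.

Fix a cover of $M$ by $C$ sets of diameter at most $\delta/2$. Encode a point of $D\cap Y_j$ by its center $x\in\Gamma_j$, its set of mistakes, and a member of the cover visited at each mistake and at time $m_j$. By \eqref{e:disc}, $f^{m_j}$ maps the points with a given code into one disc. The number of codes is at most
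\[
\#\Gamma_j\cdot C^{g(m_j)+1}\sum_{i\le g(m_j)}\binom{m_j}{i}=e^{m_js_j+o(m_j)},
\]
which gives (2).

For (3), take $r_k=\min_{j\le k}\e_j$. For each $(x_i)\in\prod_i\Gamma_{j_i}$, choose a point $y$ with $f^{t_i}y\in B_{m_{j_i}}(g;x_i,\e_{j_i})$ for all $i$. Then $B_{|w|}(y,r_k)\subset Y(w)$. If two sequences differ at a letter $j$, then at some time that is a mistake for neither, the chosen orbits are more than $R_j-2\e_j\ge3r_k$ apart.
\end{proof}

\section{A lower bound on a single unstable leaf}

Let $K\subset\M_f(M)$ be nonempty, compact and connected. By joining finer and finer finite nets of $K$ with finer and finer chains, we fix a sequence $(\mu_j)$ in $K$ whose set of limit points is $K$ and such that $\rho(\mu_j,\mu_{j+1})\to0$.

\begin{proposition}\label{p:leaf}
Let $0<\e<s_*$, $s_j\ge s_*$ and $\eta_j=4^{-j-1}\e$. Suppose that there are blocks $(Y_j,m_j)$ such that:
\begin{itemize}
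\item[(a)] $\rho(\CE_{m_j}(y),\mu_j)\le\eta_j$ for all $y\in Y_j$.
\item[(b)] $U_{m_j}(Y_j)\le e^{m_j(s_j+\eta_j)}$.
\item[(c)] For each $k$ there are $c_k,r_k>0$ such that, for every word $w$ in the letters $1,\dots,k$, some disc contains a $(|w|,r_k)$-separated subset of $Y(w)$ with at least $c_ke^{s(w)-\eta(w)}$ points.
\end{itemize}
Then $\huB(f,G_K)\ge s_*-\e$.
\end{proposition}

\begin{proof}
\emph{Step 1: words with many restarts.} Let $N_1=m_1$ and $w_1=11$, and mark both letters of $w_1$. For $j\ge2$ put
\[
T_j=2jm_jN_{j-1},\qquad N_j=2^jT_j .
\]
The word $w_j$ has two halves, each of duration $N_j$. The first consists of copies of $w_{j-1}$, and the second consists of copies of the letter $j$. We keep the marks in the copies of $w_{j-1}$, except in the last $T_j$ time units of the first half. There are no other marks.

In $w_k$, the letter $j$ occupies at most the fraction $2^{j-k}$ of the time. The marked letters occupy the fraction
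\[
2^{1-k}\prod_{j=2}^k(1-2^{-j})\ge2^{-k}.
\]
Hence, if $w$ is a concatenation of copies of $w_k$, then
\begin{equation}\label{e:budget}
2\eta(w)\le2^{-k-1}\e|w|,\qquad\text{and the marked time is at least }2^{-k}|w| .
\end{equation}

\emph{Step 2: statistics after a mark.} Let $\omega_j$ be the supremum of $\rho(\CE_{2N_j}(y),\mu_j)$ over $y\in Y(w_j)$. By (a) and convexity,
\[
\omega_j\le\tfrac12\big(\omega_{j-1}+\rho(\mu_{j-1},\mu_j)+\eta_j\big),
\]
so $\omega_j\to0$.

Let $t$ be the starting time of a marked letter of $w$, and suppose that
\begin{equation}\label{e:range}
2\le j<k,\qquad T_j\le n\le T_{j+1}.
\end{equation}
By the rule for marks, the window $[t,t+n)$ lies in the first half of a copy of $w_{j+1}$, which consists of copies of $w_j$. So the window is made of copies of $w_{j-1}$ and letters $j$, apart from two incomplete pieces at its ends. Each piece, and each letter met by the window, has duration at most $T_j/j\le n/j$. Therefore, for $y\in Y(w)$,
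\begin{equation}\label{e:stat}
\rho(\CE_n(f^ty),\mu_j)\le\zeta_j:=\omega_{j-1}+\rho(\mu_{j-1},\mu_j)+\eta_j+2/j .
\end{equation}
The numbers $\zeta_j$ tend to $0$ and do not depend on $k$ or $t$.

\emph{Step 3: choice of a mark.} Fix $k$. Let $w=j_0\cdots j_{\ell-1}$ consist of many copies of $w_k$, and let $E$ be the set given by (c). For $0\le i\le\ell$ put
\[
V_i=\max_D\#(D\cap f^{t_i}E),
\]
where $D$ runs over all discs. Then $V_0=\#E$, and (b) gives
\begin{equation}\label{e:step}
V_i\le e^{m_{j_i}(s_{j_i}+\eta_{j_i})}V_{i+1}.
\end{equation}
Since $f^{-1}$ contracts $d^u$, the points of $f^{|w|}E$ in a disc are $r_k$-separated for $d^u$. So $V_\ell$ is bounded independently of $|w|$.

Let $u_i=e^{m_{j_i}(s_{j_i}+\eta_{j_i}-\e)}$ if the $i$th letter is marked, and $u_i=e^{m_{j_i}(s_{j_i}+\eta_{j_i})}$ otherwise. By \eqref{e:budget},
\[
u_0\cdots u_{\ell-1}\le\exp\big(s(w)-\eta(w)-2^{-k-1}\e|w|\big).
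\]
Thus, when $|w|$ is large, the inequality
\begin{equation}\label{e:heavy}
V_i>u_i\cdots u_{\ell-1}V_\ell
\end{equation}
holds for $i=0$. It fails for $i=\ell$. Let $i$ be the largest index for which it holds. The $i$th letter is marked, since otherwise \eqref{e:step} would give \eqref{e:heavy} for $i+1$. By maximality, for every $i'\geq i$,
\begin{equation}\label{e:ratio}
V_{i'}/V_i\le(u_i\cdots u_{i'-1})^{-1}\le e^{-(s_*-\e)(t_{i'}-t_i)} .
\end{equation}

Let $D_k$ be a disc attaining $V_i$, and let $\theta_k$ be the uniform probability measure on $D_k\cap f^{t_i}E$. For $j,n$ as in \eqref{e:range}, let $i'$ be the index of the letter in progress at time $t_i+n-1$. Then $t_{i'}-t_i\ge(1-1/j)n$. By \eqref{e:disc}, for any $x\in M$ the map $f^{t_{i'}-t_i}$ sends $D_k\cap B_n(x,\delta/4)$ into one disc. So \eqref{e:ratio} gives
\begin{equation}\label{e:frost}
\theta_k\big(B_n(x,\delta/4)\big)\le e^{-(s_*-\e)(1-1/j)n}.
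\end{equation}
By \eqref{e:stat}, we also have $\rho(\CE_n(y),\mu_j)\le\zeta_j$ on the support of $\theta_k$.

\emph{Step 4: passage to the limit.} Along a subsequence, $\theta_k$ converges weakly to a probability measure $\theta$, and the centers of the $D_k$ converge. By continuity of the unstable foliation, $\theta$ is supported on a disc $D$.

Bowen balls are open, and the condition $\rho(\CE_n(y),\mu_j)\le\zeta_j$ is closed. Hence this condition holds on $\operatorname{supp}\theta$, and \eqref{e:frost} holds for $\theta$, for all $j\ge2$ and $T_j\le n\le T_{j+1}$. The first fact shows that $V_f(y)=K$ for $y\in\operatorname{supp}\theta$. The second fact and the mass distribution principle give $\hB(f,G_K\cap D)\ge s_*-\e$. Finally, $D$ is covered by finitely many unstable balls of any given radius, so $\huB(f,G_K)\ge s_*-\e$.
\end{proof}

\section{Saturated sets for PHDs with nonpositive center exponents}

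Put $E^{cs}=E^s\oplus E^c$. The plaque family theorem \cite[Theorem 5.5]{HPS} gives $C^1$ embeddings $\sigma_x$ of a small ball of $E^{cs}_x$ into $M$ with the following properties. They depend continuously on $x$ in the $C^1$ topology, $\sigma_x(0)=x$, and $D\sigma_x(0)$ is the inclusion. Moreover, $f$ maps a uniform neighborhood of $x$ in the image of $\sigma_x$ into the image of $\sigma_{fx}$. By transversality there is a constant $C_*$ such that, whenever $x$ and $y$ are close enough,
\begin{equation}\label{e:trans}
\overline{W^u(x,\delta)}\ \text{ contains a point }\sigma_y(u)\text{ with }|u|\le C_*d(x,y).
\end{equation}

\begin{proof}[Proof of Theorem A]
By (P1)--(P3), it suffices to prove that $\huB(f,G_K)\ge\inf_Kh_\mu(f)$. We may assume that the infimum is positive. Take $0<\e<s_*<\inf_Kh_\mu(f)$, and put
\[
s_j=s_*,\qquad \eta_j=4^{-j-1}\e,\qquad \kappa_j=\eta_j/(3\dim M).
\]
Let $\Phi_n(x)=\log\|Df^n|_{E^{cs}_x}\|$. Since $\lambda^c(\mu_j)\le0$, there is $q_j$ such that
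\[
F_j=\Big\{\nu\in\M(M):\rho(\nu,\mu_j)<\eta_j,\ \int\Phi_{q_j}\,d\nu<q_j\kappa_j\Big\}
\]
is a neighborhood of $\mu_j$. Take the blocks given by Lemma \ref{l:blocks}. They satisfy (a) and (b) of Proposition \ref{p:leaf}. Subadditivity gives
\[
\Phi_m(y)\le\frac1q\sum_{i<m}\Phi_q(f^iy)+C_q,
\]
with $C_q$ independent of $m$ and $y$. So, by taking $m_j$ large, we also have $\Phi_{m_j}\le2\kappa_jm_j$ on $Y_j$.

To verify (c), fix $k$ and let $r_k$ be as in Lemma \ref{l:blocks}(3). By $C^1$ continuity of the plaques, there is $r'>0$, depending only on $k$, with the following property. If $j\le k$, $x\in Y_j$ and $|u|\le r'$, then $\sigma_x(u)\in B_{m_j}(x,r_k)$ and
\[
f^{m_j}\sigma_x(u)=\sigma_{f^{m_j}x}(u')\quad\text{with}\quad|u'|\le e^{3\kappa_jm_j}|u| .
\]
Applying this letter by letter to a word $w$ in $1,\dots,k$, we get
\begin{equation}\label{e:shadow}
y\in Y(w),\quad|u|\le r'e^{-3\kappa(w)}\quad\Longrightarrow\quad\sigma_y(u)\in B_{|w|}(y,r_k).
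\end{equation}

Let $E$ be the set from Lemma \ref{l:blocks}(3). The manifold is covered by at most $C_ke^{3\kappa(w)\dim M}=C_ke^{\eta(w)}$ balls of radius $r'e^{-3\kappa(w)}/C_*$. One of them, with center $x$, contains at least $C_k^{-1}e^{s(w)-\eta(w)}$ points of $E$. By \eqref{e:trans} and \eqref{e:shadow}, each such point $y$ can be replaced by a point of $\overline{W^u(x,\delta)}\cap B_{|w|}(y,r_k)$. The new points lie in $Y(w)$ and are $(|w|,r_k)$-separated. This proves (c).

Proposition \ref{p:leaf} gives $\huB(f,G_K)\ge s_*-\e$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary A.1]
If $\int\phi\,d\mu=a$, then $G_\mu\subset R_\phi(a)$. Apply Theorem A to $G_\mu$, and use (P2) for the opposite inequality.
\end{proof}

\begin{proof}[Proof of Corollary A.2]
For $\mu\in\M_f(M)$ and $0<\e<1$, let $K=(1-\e)\mu+\e\M_f(M)$. If the Birkhoff averages of $\phi$ diverge somewhere, then $\nu\mapsto\int\phi\,d\nu$ is not constant on $\M_f(M)$, hence not on $K$. Thus $G_K\subset CI$. By Theorem A and (P1), $\huB(f,CI)\ge(1-\e)h^u_\mu(f)$. Let $\e\to0$ and take the supremum over $\mu$.
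\end{proof}

\section{Saturated sets for skew products with expanding center}

\subsection{The unstable leaves}
Let $f=f_\varphi$, $L=A\times B$, and let $v$ be a unit vector with $Av=\alpha v$. Choose a Euclidean norm on $\VV$ for which $\|B^{-1}\|<1$ and $\|B\|<\alpha$. The volume-preserving homeomorphism
\[
H(x,y)=\Big(x,\ y+\sum_{j\ge0}B^{-j-1}\varphi(A^jx)\Big)
\]
satisfies $Hf=LH$. The derivative of $f$ is block triangular with diagonal blocks $A$ and $B$, and the expansion rates on $\VV$ lie strictly between $1$ and $\alpha$. So $f$ is Anosov and, for a suitable metric, a PHD with $E^c=\VV$. The $C^1$ curves
\[
t\mapsto\Big(x+tv,\ y+\sum_{j<0}B^{-j-1}\big[\varphi(A^j(x+tv))-\varphi(A^jx)\big]\Big)
\]
have speed bounded above and below. The map $f$ permutes them and multiplies $t$ by $\alpha$. They are therefore the unstable leaves.

From now on we identify $f$ with $L$ by means of $H$. Invariant measures, their entropies and the sets $M_{n,F}$ then do not depend on $\varphi$. The leaf through $P=(x,z)$ becomes $\gamma_P(t)=P+(tv,\Theta_x(t))$, where
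\begin{equation}\label{e:theta}
\Theta_x(t)=\Theta^\varphi_x(t)=\sum_{j\in\mathbb Z}B^{-j-1}\big[\varphi(A^j(x+tv))-\varphi(A^jx)\big].
\end{equation}
Discs correspond to parameter intervals whose lengths are bounded above and below, and
\begin{equation}\label{e:scale}
\gamma_P(t+t')=\gamma_{\gamma_P(t)}(t'),\qquad L\gamma_P(t)=\gamma_{LP}(\alpha t).
\end{equation}
For $|t|\le2$, the terms of \eqref{e:theta} decay exponentially in $|j|$, with a bound depending only on the suprema of $|\varphi|$ and $|\partial_v\varphi|$. In particular, $|\Theta_x(t)|\le R$ for $|t|\le 2$, with $R$ independent of $x$ and of the $\xi_k$.

Let $\mathcal R_n(C)$ be the set of vectors $u+u'$, where $u\in\mathbb Rv\oplus\VV$, $|L^nu|\le C$, and $u'$ is a stable vector of $L$ with $|u'|\le C$. For a fixed small $r_0$, each Bowen ball $B_n(P,r_0)$ of $L$ lies in $P+\mathcal R_n(C)$ for a fixed $C$.

There are constants $C_0,C_1$, independent of the $\xi_k$, such that for $n\ge1$ and $t\in[0,1]$,
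\begin{equation}\label{e:thick}
|t'-t|\le\alpha^{-n},\quad d(P',P)\le e^{-C_0n}\quad\Longrightarrow\quad\gamma_{P'}(t')\in\gamma_P(t)+\mathcal R_n(C_1).
\end{equation}
For $P'=P$ this follows from \eqref{e:scale} and the bound $R$. To change $P$, note that the terms of \eqref{e:theta} with $|j|>Cn$ sum to $O(\alpha^{-n})$ when $C$ is large. The sum of the remaining terms is Lipschitz in $x$ with constant $e^{O(n)}$.

We also need to know how orbits of $A$ meet a line $\Lambda=x+\mathbb Rv\subset\TT^2$, with its intrinsic metric. If $\Lambda$ is not periodic, it contains no periodic point and each orbit meets it at most once. If $\Lambda$ has period $k$, then $A^k$ acts on it as a homothety of ratio $\alpha^k$. Its center is the only periodic point on $\Lambda$, and the only possible accumulation point in $\Lambda$ of an orbit. In either case there is $C_2=C_2(\alpha)$ such that, for $q\geq 1$,
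\begin{equation}\label{e:orbit}
\parbox{0.8\textwidth}{an orbit contains at most $q+C_2$ points of any $\frac14\alpha^{-q}$-separated subset of $\{x+tv:-1\le t\le2\}$.}
\end{equation}

\begin{lemma}\label{l:indep}
Suppose that $x,\,x+t_1v,\dots,x+t_pv$ lie on distinct $A$-orbits and that no $x+t_iv$ is periodic. Then $\varphi\mapsto(\Theta^\varphi_x(t_i))_{i=1}^p$ maps the $\VV$-valued trigonometric polynomials onto $\VV^p$.
\end{lemma}

\begin{proof}
The map is linear and continuous in the $C^1$ norm. So it suffices to show that the image of the $C^1$ maps is dense.

Put $x_0=x$ and $x_i=x+t_iv$. By the preceding discussion, a short segment $J=\{x_1+tv:|t|<\e\}$ contains no point $A^jx_i$ except the one with $(i,j)=(1,0)$. Let $v'$ be a stable eigenvector of $A$, let $u\in\VV$, and let $\beta$ be a smooth function supported in $(-\e,\e)$ with $\beta(0)=1$. Define
\[
\varphi_k(x_1+tv+t'v')=\beta(t)\beta(kt')u
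\]
near $x_1$, and $\varphi_k=0$ elsewhere. The maps $\varphi_k$ and $\partial_v\varphi_k$ are uniformly bounded, and $\varphi_k\to0$ pointwise off $J$. Dominated convergence in \eqref{e:theta} gives
\[
\big(\Theta^{\varphi_k}_x(t_i)\big)_{i=1}^p\longrightarrow(B^{-1}u,0,\dots,0).
\]
The same argument applies to each index.
\end{proof}

\subsection{An estimate for every leaf}
Fix a countable base of open sets of $\M(M)$. Let $F$ belong to the base and let $b>0$ be rational. Call $(F,b)$ \emph{admissible} if, for some $h<b+\chi$ and all large $n$, the set $M_{n,F}$ is covered by at most $e^{nh}$ balls $B_n(P,r_0)$. By (P3), for each rational $b>(h_\mu(f)-\chi)^+$ there is an admissible pair $(F,b)$ with $\mu\in F$.

\begin{lemma}\label{l:slice}
For almost every $\varphi$ and every admissible $(F,b)$, there is $n_1$ with the following property. For $n\ge n_1$ and $P\in M$, no probability measure $\theta$ carried by $\{t\in[0,1]:\gamma_P(t)\in M_{n,F}\}$ satisfies
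\begin{equation}\label{e:nonconc}
\theta(I)\le e^{-bi}\quad\text{for all }0\le i\le n\text{ and all closed intervals $I$ of length }\alpha^{-i}.
\end{equation}
\end{lemma}

\begin{proof}
There are countably many admissible pairs, so we fix one. Constants $c,C$ below are positive and independent of $n$. Choose $p$ with
\begin{equation}\label{e:p}
p(b+\chi-h)>C_0\dim M .
\end{equation}
Then choose $q$ so large that $N:=\lceil e^{bq}/4\rceil\ge(p+2)(q+C_2)$.

\emph{Step 1: nondegenerate tuples.} Consider the compact set of all $(x,t_1,\dots,t_N)\in\TT^2\times[-1,2]^N$ whose parameters $t_i$ are at mutual distance at least $\frac14\alpha^{-q}$. By \eqref{e:orbit}, each such configuration contains $p$ parameters to which Lemma \ref{l:indep} applies.

For a finite set $\mathcal K$ of indices and $c>0$, let $\mathcal N_x$ be the set of $(t_1,\dots,t_p)\in[-1,2]^p$ for which the linear map
\[
(\xi_k)_{k\in\mathcal K}\longmapsto\Big(\sum_{k\in\mathcal K}a_k\xi_k\Theta_x^{e_k}(t_i)\Big)_{i=1}^p\in\VV^p
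\]
has a minor of order $p\dim\VV$ and absolute value at least $c$. By continuity and compactness, we can choose $\mathcal K$ and $c$ so that every configuration contains a $p$-tuple in $\mathcal N_x$. For a tuple in $\mathcal N_x$, condition on all the $\xi_k$ outside such a minor. This shows that the random vector $(\Theta^\varphi_x(t_i))_{i=1}^p$ has a density bounded by $C$.

\emph{Step 2: a moment bound.} For large $n$, the set $M_{n,F}+\mathcal R_n(C_1)$ lies in a union $X_n$ of at most $e^{nh}$ translates of $\mathcal R_n(C)$. This union does not depend on $\varphi$. Each translate meets a bounded piece of an affine subspace parallel to $\mathbb Rv\oplus\VV$ in volume $O(\alpha^{-n}e^{-n\chi})$. Hence, for every $P$,
\[
\Leb\{(t,u)\in[-1,2]\times\VV:|u|\le R,\ P+(tv,u)\in X_n\}\le Ce^{n(h-\chi)}\alpha^{-n}.
\]
Writing $P=(x,z)$, define
\[
Z_n=\int_M\Leb\{(t_1,\dots,t_p)\in\mathcal N_x:\gamma_P(t_i)\in X_n\text{ for all }i\}\,dP .
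\]
The density bound and Fubini's theorem give $\mathbb EZ_n\le C(e^{n(h-\chi)}\alpha^{-n})^p$. By Markov's inequality and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{e:Zupper}
Z_n\le n^2\big(e^{n(h-\chi)}\alpha^{-n}\big)^p\quad\text{for all large }n .
\end{equation}

\emph{Step 3: a lower bound from $\theta$.} Suppose that $P$ and $\theta$ as in the statement exist for a large $n$. Divide $[0,1]$ into $\lceil\alpha^q\rceil$ equal intervals. Those of mass at least $1/(2\lceil\alpha^q\rceil)$ carry at least half of the mass, and each has mass at most $e^{-bq}$. So we can select $N$ of them, say $J_1,\dots,J_N$, no two of which are adjacent.

By \eqref{e:nonconc} with $i=n$, the $\alpha^{-n}$-neighborhood of $\{t\in J_i:\gamma_P(t)\in M_{n,F}\}$ contains a Borel set $S_i$ of Lebesgue measure
\[
\ell_n=c\,e^{bn}\alpha^{-n}.
\]
For large $n$, the sets $S_i$ are at mutual distance at least $\frac14\alpha^{-q}$. Let $P'=(x',z')$ be within $e^{-C_0n}$ of $P$. By \eqref{e:thick}, $\gamma_{P'}(S_i)\subset X_n$. By Step 1, every element of $S_1\times\dots\times S_N$ has a subtuple in $\mathcal N_{x'}$. So for some indices $i_1<\dots<i_p$,
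\[
\Leb\big(\mathcal N_{x'}\cap(S_{i_1}\times\dots\times S_{i_p})\big)\ge\ell_n^p\Big/\binom Np .
\]
Integrating over $P'$ gives
\[
Z_n\ge c\,e^{-nC_0\dim M}\big(e^{bn}\alpha^{-n}\big)^p .
\]
For large $n$ this contradicts \eqref{e:Zupper}, by \eqref{e:p}.
\end{proof}

Fix $\varphi$ for which Lemma \ref{l:slice} holds. We use the lemma in the following rescaled form.

\begin{lemma}\label{l:zoom}
Let $(F,b)$ be admissible, let $P\in M$ and $n\ge1$, and let $\theta$ be a nonzero finite measure carried by $S\subset[0,1]$. There are $0\le i\le n$ and a closed interval $I$ of length $\alpha^{-i}$ such that
\[
e^{bi}\theta(I)\ge\theta([0,1]),
\]
and either $n-i<n_1$ or $L^i\gamma_P(S)\not\subset M_{n-i,F}$.
\end{lemma}

\begin{proof}
Choose $i$ and $I$ to maximize $e^{bi}\theta(I)$. Normalize $\theta|_I$ and rescale $I$ onto $[0,1]$. By maximality, the resulting measure satisfies \eqref{e:nonconc} with $n-i$ in place of $n$. By \eqref{e:scale}, the rescaling corresponds to applying $L^i$ to the leaf. Now apply Lemma \ref{l:slice}.
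\end{proof}

\subsection{Proof of Theorem B}
\begin{proof}[Proof of the upper bounds]
Let $K$ be compact, and take a rational $b>\sup_K(h_\mu(f)-\chi)^+$. Cover $K$ by finitely many open sets $F'$, each with closure contained in a set $F$ such that $(F,b)$ is admissible. Every point of ${}^KG$ belongs, for one of these sets $F'$, to $M_{n,F'}$ for infinitely many $n$.

Fix $F'$ and $P$. Put $S_n=\{t\in[0,1]:\gamma_P(t)\in M_{n,F'}\}$ and $S=\limsup_nS_n$. We claim that $\dim_HS\le b/\log\alpha$.

Otherwise, Frostman's lemma gives $b'>b$ and a probability measure $\theta$ on $S$ with $\theta(I)\le Ce^{-b'i}$ for all intervals of length $\alpha^{-i}$. By the Borel--Cantelli lemma, $\theta(S_n)\ge n^{-2}$ for infinitely many $n$. For such $n$, apply Lemma \ref{l:zoom} to $\theta|_{S_n}$. We obtain
\[
n^{-2}\le Ce^{-(b'-b)i},
\]
so $i=O(\log n)$. For large $n$ this implies both $n-i\ge n_1$ and $L^iM_{n,F'}\subset M_{n-i,F}$, contradicting the lemma.

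Parameter intervals of length a small multiple of $\alpha^{-n}$ lie in $n$-Bowen balls of any prescribed radius. The claim therefore gives $\hB(f,\gamma_P(S))\le b$. Hence
\[
\huB(f,{}^KG)\le\sup_{\mu\in K}(h_\mu(f)-\chi)^+ .
\]
Since $G_K\subset{}^{\{\mu\}}G$ for each $\mu\in K$, the upper bound in (2) follows too.
\end{proof}

\begin{proof}[Proof of the lower bounds]
Since $G_\mu\subset{}^KG$ for $\mu\in K$, it suffices to treat (2). We may assume that $s_*:=\inf_Kh_\mu(f)-\chi>0$. Let $0<\e<s_*$, take $\mu_j$ and $\eta_j$ as in Section 3, and put $s_j=h_{\mu_j}(f)-\chi$.

Choose admissible pairs $(F_j,b_j)$ with $\mu_j\in F_j$ and $s_j<b_j<s_j+\eta_j$. Choose a ball $F_j'$ around $\mu_j$, of radius less than $\eta_j$, whose closure lies in $F_j$. Lemma \ref{l:blocks}, applied with $F_j'$ and the exponents $h_{\mu_j}(f)-\eta_j$, gives blocks $(Y_j',m_j')$. We repeat each block a large number $Q_j$ of times:
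\[
m_j=Q_jm_j',\qquad Y_j=\bigcap_{i<Q_j}L^{-im_j'}Y_j' .
\]
We check the hypotheses of Proposition \ref{p:leaf}. Condition (a) holds because $F_j'$ is convex.

For (b), convexity also gives $n_2$, independent of $Q_j$, such that $L^iY_j\subset M_{m_j-i,F_j}$ whenever $m_j-i\ge n_2$. Let $S\subset[0,1]$ be a nonempty $\alpha^{-m_j}$-separated set with $\gamma_P(S)\subset Y_j$. Apply Lemma \ref{l:zoom} to the counting measure on $S$, with $n=m_j$. We get $m_j-i<n_3:=\max\{n_1,n_2\}$, and so
\[
\#S\le e^{b_ji}\,\#(S\cap I)\le e^{b_jm_j}(\alpha^{n_3}+1).
\]
Thus $U_{m_j}(Y_j)\le C_je^{b_jm_j}$, with $C_j$ independent of $Q_j$. This gives (b) when $Q_j$ is large.

For (c), fix $k$. A word $w$ in the new blocks is also a word in the old ones. Lemma \ref{l:blocks}(3) gives a $(|w|,3r_k)$-separated set $E$ with
\[
\#E\ge e^{s(w)-\eta(w)+\chi|w|}
\]
and $B_{|w|}(y,r_k)\subset Y(w)$ for $y\in E$. By uniform continuity of $H^{\pm1}$, we may take these statements in the flat metric, after decreasing $r_k$.

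Let $r'>0$ be small, depending only on $k$. Some ball of radius $r'$, with center $P=(x,z)$, contains a proportion of $E$ that is bounded below in terms of $k$. Move each of these points along the stable subspace of $L$ to a point
\[
P+(tv,u)=\gamma_{P+(0,u')}(t),\qquad |t|,|u|=O(r'),\qquad u'=u-\Theta_x(t).
\]
The vectors $u'$ lie in the ball of radius $R+1$ in $\VV$. This ball is covered by at most $C_ke^{\chi|w|}$ sets of the form
\[
u_0+B^{-|w|}\{u\in\VV:|u|\le r'\}.
\]
Keep the points for which $u'$ lies in the most populated of these sets, and replace $u'$ by $u_0$.

Each of the two moves changes the orbit by $O(r')$ up to time $|w|$. So, for small $r'$, the new points belong to $Y(w)$ and are $(|w|,r_k)$-separated. They lie in one disc of the leaf $\gamma_{P+(0,u_0)}$, and there are at least $c_ke^{s(w)-\eta(w)}$ of them. This proves (c).

Proposition \ref{p:leaf} gives $\huB(f,G_K)\ge s_*-\e$. Letting $\e\to0$ completes the proof.
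\end{proof}

\begin{proof}[Proof of Corollary B.1]
For ergodic $\nu$, (P2) and Theorem B give
\[
h^u_\nu(f)=\huB(f,G_\nu)=(h_\nu(f)-\chi)^+ .
\]
Both $h_\mu(f)$ and $h^u_\mu(f)$ are integrals over the ergodic decomposition, so the two formulas follow. The last assertion is the equality case of Jensen's inequality for $t\mapsto t^+$.
\end{proof}

\begin{proof}[Proof of Corollary B.2]
Take $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, so that $\alpha=(3+\sqrt5)/2$. Let $B$ be the companion matrix of $X^{2q}-3X^q+1$, where $q\ge2$. It has $q$ eigenvalues of modulus $\alpha^{1/q}$ and $q$ of modulus $\alpha^{-1/q}$. Thus $\chi=\log\alpha$ and $\lambda^c=\frac1q\log\alpha$, which is less than $\e$ for large $q$.

Choose a real-analytic $\varphi$ for which Theorem B holds, and a fixed point $y_0$ of $f=f_\varphi$. Put $\mu_t=t\Leb+(1-t)\delta_{y_0}$. Lebesgue measure is ergodic with entropy $2\log\alpha$, so Corollary B.1 gives
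\[
h^u_{\mu_t}(f)=t\log\alpha,\qquad\huB(f,G_{\mu_t})=(2t-1)^+\log\alpha .
\]
The first assertion follows by taking $t=1/2$.

Now let $\phi=d(\cdot,y_0)$ and $a=\int\phi\,d\mu_t$, with $t>0$ small. Every invariant $\nu$ with $\int\phi\,d\nu\le2a$ is close to $\delta_{y_0}$. Since $f$ is expansive, entropy is upper semicontinuous, and so $h_\nu(f)<\chi$ for all such $\nu$. Theorem B(1), applied to $K=\{\nu\in\M_f(M):\int\phi\,d\nu=a\}$, gives
\[
\huB(f,R_\phi(a))=0<h^u_{\mu_t}(f).
\]
By Corollary B.1, every ergodic $\nu$ in the neighborhood $\{\int\phi\,d\nu<2a\}$ of $\mu_t$ has $h^u_\nu(f)=0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABK} R. Anttila, B. B\'ar\'any and A. K\"aenm\"aki, \emph{Level sets of prevalent H\"older functions}, arXiv:2402.08520.
\bibitem{Bo} R. Bowen, \emph{Topological entropy for noncompact sets}, Trans. Amer. Math. Soc. 184 (1973), 125--136.
\bibitem{BKM} Z. Buczolich, A. K\"aenm\"aki and B. Maga, \emph{Level sets of prevalent Weierstrass functions}, arXiv:2507.15591.
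\bibitem{Fu} H. Furstenberg, \emph{Ergodic fractal measures and dimension conservation}, Ergodic Theory Dynam. Systems 28 (2008), 405--422.
\bibitem{HPS} M. Hirsch, C. Pugh and M. Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.
\bibitem{HHW} H. Hu, Y. Hua and W. Wu, \emph{Unstable entropies and variational principle for partially hyperbolic diffeomorphisms}, Adv. Math. 321 (2017), 31--68.
\bibitem{JR} T. Jordan and A. Rapaport, \emph{Dimension of ergodic measures projected onto self-similar sets with overlaps}, Proc. London Math. Soc. 122 (2021).
\bibitem{LY} F. Ledrappier and L.-S. Young, \emph{The metric entropy of diffeomorphisms, Part II}, Ann. of Math. 122 (1985), 540--574.
\bibitem{LPTX} J. Li, W. Pan, Y. Tong and D. Xu, \emph{Dimensions of surface repellers and attractors of non-linear planar IFSs}, arXiv:2608.30744.
\bibitem{PS05} C.-E. Pfister and W. G. Sullivan, \emph{Large deviations estimates for dynamical systems without the specification property. Application to the $\beta$-shifts}, Nonlinearity 18 (2005), 237--261.
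\bibitem{PS07} C.-E. Pfister and W. G. Sullivan, \emph{On the topological entropy of saturated sets}, Ergodic Theory Dynam. Systems 27 (2007), 929--956.
\bibitem{Pon} G. Ponce, \emph{Unstable entropy of partially hyperbolic diffeomorphisms along non-compact subsets}, arXiv:1808.07131.
\bibitem{Sig} K. Sigmund, \emph{On dynamical systems with the specification property}, Trans. Amer. Math. Soc. 190 (1974), 285--299.
\bibitem{TW} X. Tian and W. Wu, \emph{Unstable entropies and dimension theory of partially hyperbolic systems}, Nonlinearity 35 (2022). Numbering refers to arXiv:1811.03797.
\bibitem{Ts} M. Tsujii, \emph{Fat solenoidal attractors}, Nonlinearity 14 (2001), 1011--1027.
\end{thebibliography}

\end{document}
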